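# Discounted-Sum Inclusion by Rounding

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantitative inclusion asks whether one weighted automaton is bounded by another on every infinite word. For discounted-sum automata with an integer discount factor, Bansal, Chaudhuri and Vardi showed that inclusion, strict inclusion and equivalence are PSPACE-complete. Existing proofs read the word forwards. They track scaled partial sums, cut them off when they grow too large, and remove nondeterminism by complementation or determinization.

This paper gives a short proof that reads the word backwards. The integer parts of the differences between state values satisfy an exact max-min recurrence, and this recurrence stays bounded without any cut-off. A single lasso search then decides all three problems. The upper bound uses only König's lemma and Savitch's theorem, and it allows incomplete automata and binary weights.

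## 1 Introduction

*Quantitative analysis* compares systems by the costs of their executions. In the *discounted-sum* (DS) cost model, the weight of step $i$ is divided by $d^i$, for a discount factor $d>1$. Checking a system against a specification then becomes *DS inclusion* [11].

The central complexity result of Bansal's thesis [2], obtained with Chaudhuri and Vardi [3], is that DS inclusion, strict inclusion and equivalence are PSPACE-complete for integer $d$, with numbers written in unary. This paper gives a simpler proof of that theorem.

### 1.1 Challenges in existing proofs

**Challenge 1. Unbounded gaps.** Reading a word forwards leads to the *gap* of a run, which is its partial sum rescaled by a power of $d$. Each letter multiplies the gap by $d$. A proof must therefore cut gaps off at a threshold and show that nothing is lost. The determinization of Boker and Henzinger [6] and the safety comparators of Bansal and Vardi [4] both work this way. The original comparator [3] instead guesses a difference sequence and a carry sequence, and proves bounds on both.

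**Challenge 2. Nondeterminism.** The weight of a word is an optimum over its runs, so a comparison of runs must be lifted to a comparison of words.

- In [2, 3] this is done by labelling runs, taking a product with a comparator, projecting, and invoking Büchi inclusion.
- In [4] Büchi complementation is replaced by a subset construction for maximal runs.
- The closest earlier work is that of Boker and Hefetz [5], who avoid comparators by running the gap determinization on the fly. They allow binary weights and certain families of multiple discount factors. They assume complete automata, and incomplete DS automata cannot always be determinized [6].

### 1.2 Contributions

Both challenges disappear when letters are added at the front of the word. Each letter then *divides* by $d$, so no cut-off is needed. The value of each state is determined by the values of its successors, so no nondeterminism remains. The values are real numbers, but it is enough to keep the integer parts of their pairwise differences.

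The proof of the upper bound consists of three short lemmas about one recurrence. It does not distinguish between the three problems until the answer is read off. As a by-product, it handles binary weights and incomplete automata together.

The ingredients are classical:

- The unrounded recurrence and its contraction estimate are those of value iteration [16].
- The rounding identity is a textbook fact [13]. It also drives automata that check linear inequalities from the least significant digit [7].
- Integer parts of pairwise differences are familiar from the regions of timed automata [1].
- Backward-deterministic automata on infinite words were studied by Carton and Michel [10], and lasso arguments go back to Büchi [9].

What is new, to our knowledge, is their combination into an exact decision procedure for DS automata.

### 1.3 Outline

Section 2 gives the definitions and the theorem. Section 3 proves the upper bound and Section 4 the lower bound. Section 5 reproves the companion result of [2, 3], that DS comparators are $\omega$-regular exactly for integer discount factors. The main proof does not depend on it.

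## 2 Background

**Discounted-sum automaton.** For a bounded sequence $c=c_0c_1\dots$, let $DS(c)=\sum_{i\ge0}c_i/d^i$. A *DS automaton* $P$ consists of a finite set of states, a finite alphabet $\Sigma$, a set $\mathit{Init}_P$ of initial states, a transition relation $\delta$, and a weight function $\gamma:\delta\to\mathbb Z$. Rational weights reduce to integer ones by clearing denominators.

A *run* on $w\in\Sigma^\omega$ is an infinite path labelled $w$ from an initial state. The *weight* $wt_P(w)$ is the supremum of the discounted sums of all runs on $w$.

Automata need not be complete, so a word may have no run. The thesis gives such a word weight $-\infty$ in its general definition, and weight $0$ in its part on discounted sum. Either convention may be used below.

**DS inclusion.** For DS automata $P$ and $Q$ with the same alphabet and discount factor, the three problems are:

- *inclusion*, $P\subseteq_d Q$: is $wt_P(w)\le wt_Q(w)$ for all $w\in\Sigma^\omega$?
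- *strict inclusion*, $P\subset_d Q$: is $wt_P(w)<wt_Q(w)$ for all $w\in\Sigma^\omega$?
- *equivalence*, $P\equiv_d Q$: is $wt_P(w)=wt_Q(w)$ for all $w\in\Sigma^\omega$?

**Theorem 1.** *For integer discount factors $d\ge2$, DS inclusion, DS strict inclusion and DS equivalence are PSPACE-complete. The upper bound holds even when $d$ and the weights are given in binary. The lower bound holds for every fixed $d$, with weights in $\{0,1\}$.*

In particular, the theorem holds for the unary representation used in [2, 3].

**Standard results used.** The proof relies on three facts.

- An infinite, finitely branching tree has an infinite branch (König's lemma).
- Nondeterministic polynomial space equals PSPACE [15].
- Deciding whether a nondeterministic finite automaton (NFA) accepts every finite word is PSPACE-hard [14].

**Notation.** Let $Z$ be the automaton with one state $z$, which is initial and has a self-loop of weight $0$ on every letter.

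## 3 DS inclusion with integer discount factors

Fix $P$, $Q$ and an integer $d\ge2$. We work in the disjoint union of $P$, $Q$ and $Z$, with state set $S$. Let the integer $\mu\ge1$ bound the absolute values of the weights, and let $B=4\mu$.

### Key ideas

Each word $w$ has a finite integer table $T_w$ that determines how $wt_P(w)$ and $wt_Q(w)$ compare. The table of $aw$ is computed from the table of $w$ (Lemma 1). An infinite word has no last letter from which to start this computation. However, starting far enough out with an overestimate gives the exact table (Lemma 2). It follows that the tables of words can be found by a lasso search (Lemma 3).

### 3.1 Construction

For $u\in\Sigma^*$ and $A\subseteq S$, let $\mathsf{Pre}_u(A)$ be the set of states that have a path labelled $u$ into $A$. For $w\in\Sigma^\omega$, let $\mathsf{Live}(w)$ be the set of states that have an infinite path labelled $w$.

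For $s\in\mathsf{Live}(w)$, let $V_w(s)$ be the supremum of the discounted sums of the paths from $s$ labelled $w$. Then $|V_w(s)|\le\mu d/(d-1)\le2\mu$.

A *table on* $A\subseteq S$ is a function $X:A\times A\to\mathbb R$. The set $A$ is part of the table. Floors, inequalities and addition of constants apply entrywise. Let $\top_A$ be the table on $A$ with all entries equal to $B$.

A word $w$ defines two tables on $\mathsf{Live}(w)$, both with entries in $[-B,B]$:
$$
D_w(s,t)=V_w(s)-V_w(t),\qquad T_w=\lfloor D_w\rfloor .
$$

For a letter $a$ and a table $X$ on $A$, define two tables on $\mathsf{Pre}_a(A)$ by
$$
(G_aX)(s,t)=\max_{s'}\,\min_{t'}\Big(\gamma(s,a,s')-\gamma(t,a,t')+\frac{X(s',t')}{d}\Big),
\qquad F_aX=\lfloor G_aX\rfloor .
$$
Here $s'$ ranges over the $a$-successors of $s$ in $A$, and $t'$ over the $a$-successors of $t$ in $A$. Since $2\mu+B/d\le B$, both maps keep entries within $[-B,B]$.

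For $u=a_1\dots a_n$, let $G_u=G_{a_1}\circ\dots\circ G_{a_n}$ and $F_u=F_{a_1}\circ\dots\circ F_{a_n}$. Thus the last letter is applied first, and $F_u$ rounds after every letter.

### 3.2 Correctness

**Lemma 1 (Rounding is exact).** *For all $u\in\Sigma^*$, $w\in\Sigma^\omega$ and tables $X$,*
$$
D_{uw}=G_uD_w,\qquad \lfloor G_uX\rfloor=F_u\lfloor X\rfloor,\qquad T_{uw}=F_uT_w .
$$

*Proof.* The third identity follows from the first two. By induction, it suffices to prove those for a single letter $a$.

We have $\mathsf{Live}(aw)=\mathsf{Pre}_a(\mathsf{Live}(w))$. Splitting off the first transition of a path gives
$$
V_{aw}(s)=\max_{s'}\big(\gamma(s,a,s')+V_w(s')/d\big),
$$
where $s'$ ranges over the $a$-successors of $s$ in $\mathsf{Live}(w)$. The first identity follows, because $\max_i x_i-\max_j y_j=\max_i\min_j(x_i-y_j)$.

For integers $k,m$ and real $x$, the number $d(k-m)$ is an integer. So it is at most $x$ iff it is at most $\lfloor x\rfloor$. Hence
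$$
\lfloor m+x/d\rfloor=\big\lfloor m+\lfloor x\rfloor/d\big\rfloor. \tag{1}
$$
The floor also commutes with finite maxima and minima. Therefore $\lfloor G_aX\rfloor=\lfloor G_a\lfloor X\rfloor\rfloor=F_a\lfloor X\rfloor$. ∎

**Lemma 2 (Long prefixes suffice).** *Let $w\in\Sigma^\omega$. For every factorization $w=vw'$ with $v$ sufficiently long,*
$$
\mathsf{Pre}_v(S)=\mathsf{Live}(w)\qquad\text{and}\qquad F_v\top_{\mathsf{Live}(w')}=T_w .
$$

*Proof.* As the prefix $v$ grows, the finite sets $\mathsf{Pre}_v(S)$ decrease. By König's lemma their intersection is $\mathsf{Live}(w)$. This proves the first claim.

Write $\top$ for $\top_{\mathsf{Live}(w')}$, so that $D_{w'}\le\top\le D_{w'}+2B$. Each $G_a$ is monotone and satisfies $G_a(X+c)=G_aX+c/d$ for constants $c$. Applying $G_v$ and using Lemma 1 gives
$$
D_w\le G_v\top\le D_w+2B/d^{|v|}.
$$
For each real $x$, the floor is constant on some interval $[x,x+\varepsilon)$ with $\varepsilon>0$. The table $D_w$ has finitely many entries. So for sufficiently long $v$ we get $F_v\top=\lfloor G_v\top\rfloor=\lfloor D_w\rfloor=T_w$. ∎

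**Lemma 3 (Lassos).** *A table $X$ equals $T_w$ for some $w\in\Sigma^\omega$ iff there are a set $A\subseteq S$, a table $Y$ on $A$ with entries in $\{-B,\dots,B\}$, and words $u\in\Sigma^*$ and $v\in\Sigma^+$ such that*
$$
\mathsf{Pre}_v(S)=A,\qquad F_v\top_A=Y,\qquad F_vY=Y,\qquad F_uY=X. \tag{2}
$$

*Proof.* Suppose $X=T_w$. There are finitely many integer tables with entries in $[-B,B]$. So some table $Y$, on some set $A$, is the table of the suffix of $w$ at infinitely many positions. Write $w=uvw'$ by cutting at two such positions, so that $T_{vw'}=T_{w'}=Y$. Lemma 1 gives the last two equations in (2). Keep the first cut fixed and take the second far enough away. Then Lemma 2, applied to the fixed word $vw'$, gives the first two equations.

Conversely, assume (2). Since $F_vY=Y$, we have $\mathsf{Pre}_v(A)=A$. Hence $\mathsf{Pre}_{v^k}(S)=A$ and $F_{v^k}\top_A=Y$ for all $k\ge1$. Apply Lemma 2 to the factorization $v^\omega=v^k\cdot v^\omega$ with $k$ large. Its first claim gives $\mathsf{Live}(v^\omega)=A$. Its second claim then gives $T_{v^\omega}=Y$. By Lemma 1, $X=T_{uv^\omega}$. ∎

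**Illustrative example.** The condition $F_v\top_A=Y$ is what resolves ties. Consider the following pair of equivalent automata from [6], with $d=2$ and one letter. Automaton $P$ loops at $p$ with weight $1$. Automaton $Q$ moves from $q$ to $q'$ with weight $2$, and then loops with weight $0$.

The entry at $(p,q')$ evolves by $k\mapsto1+\lfloor k/2\rfloor$, which has the fixed points $1$ and $2$. The first would give the entry $-1$ at $(p,q)$, and so would wrongly report $wt_P<wt_Q$. Iteration from $B=8$ gives $8,5,3,2,2,\dots$, which selects the correct one.

### 3.3 Algorithm description and analysis

The table $T_w$ determines whether $wt_P(w)\ge wt_Q(w)$. Let $I=\mathit{Init}_P\cap\mathsf{Live}(w)$ and $J=\mathit{Init}_Q\cap\mathsf{Live}(w)$. If both are nonempty, then $wt_P(w)-wt_Q(w)=\max_{s\in I}\min_{t\in J}D_w(s,t)$. Therefore
$$
wt_P(w)\ge wt_Q(w)\iff\max_{s\in I}\,\min_{t\in J}\,T_w(s,t)\ge0 .
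$$
Suppose instead that $I$ or $J$ is empty. Under the convention $0$, replace each empty set by $\{z\}$ and use the same test. Under the convention $-\infty$, the inequality holds iff $J$ is empty.

Exchanging $P$ and $Q$ tests the reverse inequality. The two tests together tell which of $<$, $=$, $>$ holds. Call a table *violating* if this outcome contradicts the relation being checked, namely $\le$, $<$ or $=$.

> **Algorithm 1.** $\mathsf{Counterexample}(P,Q,d)$
>
> 1. Guess $A\subseteq S$ and a table $Y$ on $A$ with entries in $\{-B,\dots,B\}$.
> 2. Set $(C,X,X')\leftarrow(S,\top_A,Y)$.
> 3. **Repeat:** guess $a\in\Sigma$ and set $(C,X,X')\leftarrow(\mathsf{Pre}_a(C),F_aX,F_aX')$, **until** $(C,X,X')=(A,Y,Y)$.
> 4. **While** $X$ is not violating: guess $a\in\Sigma$ and set $X\leftarrow F_aX$.
> 5. Accept.

*Proof of the upper bound in Theorem 1.* Lines 3 and 4 guess the words $v$ and $u$ of (2) from right to left. By Lemma 3, the algorithm can accept iff some $T_w$ is violating, that is, iff the instance is negative.

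The algorithm stores two sets and three tables. Each table has at most $|S|^2$ integer entries in $[-4\mu,4\mu]$, and each update takes time polynomial in the binary size of the input. So the negative instances are recognized in nondeterministic polynomial space. By Savitch's theorem and closure of PSPACE under complement, all three problems are in PSPACE. ∎

## 4 Hardness of DS inclusion

Hardness is known [2, 5]. We include a version of the usual reduction from NFA universality that serves all three problems. Every word has a run in the automata below, so the convention for missing runs plays no role.

### Construction

Let $N$ be an NFA over $\Sigma$. We may assume that it is complete and has a single initial state $q_0$. The DS automaton $Q_N$ over $\Sigma\cup\{\#\}$ has the states of $N$ and one new state $r$. Its initial state is $q_0$. Its transitions are:

- those of $N$, with weight $0$;
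- $q\xrightarrow{\#}q_0$ for each state $q$ of $N$, with weight $1$ if $q$ is accepting and $0$ otherwise;
- $q\xrightarrow{a}r$ for each $a\in\Sigma$ and each state $q$, including $r$, with weight $1$.

Let $U$ be the one-state NFA that accepts $\Sigma^*$.

*Proof of the lower bound in Theorem 1.* For an infinite word $w$, let $\chi(w)$ be the 0/1 sequence that marks the occurrences of $\#$ and all positions after the last $\#$, if there is a last one. If $w$ has no $\#$, every position is marked. In all cases $DS(\chi(w))>0$.

A run that enters $r$ can never read $\#$ again. So the weight sequence of every run on $w$ is pointwise at most $\chi(w)$.

Suppose $N$ is universal. Then some run attains $\chi(w)$: it follows an accepting run of $N$ on each block that is terminated by $\#$, and enters $r$ as soon as no $\#$ remains. The same holds for $U$. Hence $wt_{Q_N}(w)=wt_{Q_U}(w)>0$ for all $w$.

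Suppose $N$ rejects a word $u$. Then every run of $Q_N$ on $w=(u\#)^\omega$ avoids $r$ and sees only the weight $0$. Hence $wt_{Q_N}(w)=0<wt_{Q_U}(w)$.

Therefore each of $Q_U\subseteq_dQ_N$, $Q_U\equiv_dQ_N$ and $Z\subset_dQ_N$ holds iff $N$ is universal. ∎

This completes the proof of Theorem 1.

## 5 DS comparators

For $\mathsf R\in\{<,>,\le,\ge,=,\ne\}$, the *comparison language* $L_{\mathsf R}$ consists of the pairs $(\alpha,\beta)$ of sequences over $\{-\mu,\dots,\mu\}$, read synchronously, such that $DS(\alpha)\mathrel{\mathsf R}DS(\beta)$. The proof below applies equally to the alphabet $\{0,\dots,\mu\}$.

We use two standard facts [9]. The $\omega$-regular languages are closed under Boolean operations, and each nonempty one contains an ultimately periodic word.

**Theorem 2** ([2, 3])**.** *Let $d>1$ be rational, and let $\mathsf R$ be any of the six relations.*

1. *If $d$ is an integer, then $L_{\mathsf R}$ is $\omega$-regular for every $\mu$.*
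2. *Otherwise, $L_{\mathsf R}$ is not $\omega$-regular for any $\mu\ge\lfloor d\rfloor$.*

Part 2 uses the same range of digits as [2]. Its proof is the classical observation that an ultimately periodic expansion of $1$ forces the base to be an algebraic integer [8]. For a characterization over real bases, see Frougny and Pelantová [12].

*Proof.* (1) Take the Büchi automaton with states $-4\mu,\dots,4\mu$, all accepting, whose initial states are the nonnegative ones. It moves from $k$ to $k'$ on $(a,b)$ iff $k=\lfloor a-b+k'/d\rfloor$.

Let $x_i=\sum_{j\ge0}(\alpha_{i+j}-\beta_{i+j})/d^j$. If $x_0\ge0$, then $\lfloor x_0\rfloor,\lfloor x_1\rfloor,\dots$ is a run, by equation (1). Conversely, any run $k_0,k_1,\dots$ satisfies
$$
0\le k_0\le\sum_{i<n}\frac{\alpha_i-\beta_i}{d^i}+\frac{k_n}{d^n}\qquad\text{for all }n,
$$
so $x_0\ge0$. The automaton therefore accepts $L_\ge$. The other five languages follow by exchanging the two components and taking Boolean combinations.

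(2) Suppose $L_{\mathsf R}$ is $\omega$-regular. By the same operations, so is $L_=$. Hence so is the set $K$ of pairs in $L_=$ of the form $(0c_1c_2\dots,\;10^\omega)$. These pairs describe the expansions $1=\sum_{i\ge1}c_i/d^i$.

The set $K$ is nonempty. Indeed, let $r_0=1$, $c_i=\lfloor dr_{i-1}\rfloor$ and $r_i=dr_{i-1}-c_i$. Then every $r_i$ lies in $[0,1]$, so this is an expansion of $1$ with digits in $\{0,\dots,\lfloor d\rfloor\}$.

Thus $K$ contains an ultimately periodic expansion, whose tails after two positions $m<n$ coincide. Equating the discounted sums of these tails gives
$$
d^n-\sum_{i=1}^nc_id^{n-i}=d^m-\sum_{i=1}^mc_id^{m-i}.
$$
So $d$ is a rational root of a monic integer polynomial, and is therefore an integer. ∎

## 6 Concluding remarks

The PSPACE bound for DS inclusion follows from one recurrence on bounded integer tables, together with a lasso search. Integrality of the discount factor enters through equation (1), which says that rounding after every letter gives the same result as rounding once at the end. That identity fails for non-integer $d$, so the method does not address the decidability of DS inclusion in that case.
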